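# A short proof of Kim's theorem on the Diophantine type of interval exchange maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that the Roth-type growth condition on the Marmi–Moussa–Yoccoz matrices of an interval exchange map is equivalent to a Roth-type lower bound on the gaps between the discontinuities of its iterates. We derive this from two elementary inequalities, valid for every interval exchange map with the Keane property. The hard direction reduces to the fact that the first return time to an interval takes at most $d+2$ values. An appendix, not needed for the main theorem, recovers the other relations in Kim's paper.

## 1. Introduction

Let $T$ be an exchange of $d\ge2$ half-open intervals $I_\alpha$, $\alpha\in\mathcal A$, of $[0,1)$, with admissible (irreducible) combinatorics. Let $\Sigma$ be the set of the $d-1$ points separating these intervals. We assume the Keane property: $T^n(\Sigma\cup\{0\})\cap\Sigma=\emptyset$ for all $n\ge1$.

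As in [K], the discontinuities of $T^N$ are the points of $\Sigma\cup T^{-1}\Sigma\cup\dots\cup T^{-(N-1)}\Sigma$. They cut $[0,1)$ into intervals. Let $\Delta(N)$, which is Kim's $\Delta(T^N)$, be the length of the shortest one.

Let $Q(m,n)$ be the Rauzy–Veech matrices, recalled in §2. The norm of a matrix is the sum of its entries. Put $m_0=0$, and let $m_{k+1}$ be the largest integer such that some letter wins none of the steps $m_k,\dots,m_{k+1}-1$. Write
$$q_k=\|Q(0,m_k)\|.$$

**Theorem 1 (Kim).** *The following are equivalent.*

* **(A)** *For every $\varepsilon>0$ there is $C_\varepsilon$ with $\|Q(m_k,m_{k+1})\|\le C_\varepsilon q_k^{\varepsilon}$ for all $k$.*
* **(D)** *For every $\varepsilon>0$ there is $c_\varepsilon>0$ with $\Delta(N)\ge c_\varepsilon N^{-1-\varepsilon}$ for all $N\ge1$.*

### Previous work

Condition (A) was introduced by Marmi, Moussa and Yoccoz [MMY1], who left its relation to (D) open. Theorem 1 is the main result of [K]. As Kim notes, the equivalence is also treated in [MMY2, Proposition C.1].

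The bounded-type analogue was proved by Hubert, Marchese and Ulcigrai [HMU]. Kim and Marmi [KM2] gave a much shorter proof of it by the method of [K], which is the simplest earlier method I know.

That method proves (A)⇒(D) by tracking the discontinuities of $T^N$ through those of the square of an induced map. For (D)⇒(A) it argues by contraposition, in four stages:

1. A two-case argument produces an unbalanced length vector.
2. A pigeonhole argument over scales divides the letters into big and small ones.
3. A backward search along the Rauzy path finds the last loss of a big letter.
4. An analysis of the positions of the intervals from that step onward produces two close discontinuities.

### What is new

We deduce Theorem 1 from two inequalities that need no Diophantine hypothesis. Put
$$r=3d,\qquad \Phi(N)=N+\lfloor 1/\Delta(N)\rfloor .$$
The function $\Phi$ is increasing. We write $\Phi^{j}$ for its $j$-th iterate.

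**Theorem 2.** *For all $k\ge0$,*
$$\Delta(q_k)\ge 1/q_{k+3r},\tag{I}$$
$$q_{k+1}\le (d+1)\,\Phi^{d+2}(2q_k).\tag{II}$$

The contribution is inequality (II) and its proof, which replace all four stages above. The idea is that a letter which does not win gives an interval that the later towers almost avoid, while no orbit can avoid that interval for long. We never have to locate a pair of close discontinuities.

Some ingredients have precedents. Lemma 3 is the positivity lemma of [MMY1] with a worse constant, and we include its standard proof. Bounding gaps by the widths of later towers, as in (I), also occurs in [K] and [KK]. Lemma 5 is inspired by Boshernitzan's argument that cylinder measures at least $c/N$ force linear recurrence (see [BBL]). That argument uses the divergence of $\sum 1/N$, so it does not apply under (D). We use the bounded number of return times instead.

## 2. Standard facts

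By Keane's theorem [Ke], every forward and every backward orbit of $T$ is dense.

### Rauzy–Veech induction

See [MMY1] or [Y] for this description. At *level* $n$ we have the first return map of $T$ to an interval $I(n)=[0,L_n)$, with $L_0=1$. It translates each *top* interval $I_\alpha(n)$, of length $\lambda_\alpha(n)$, onto a *bottom* interval $I'_\alpha(n)$. The return time on $I_\alpha(n)$ is a constant $h_\alpha(n)$.

*Step* $n$ leads from level $n$ to level $n+1$. It compares the last top interval with the last bottom interval, and removes the shorter one from $I(n)$. The letter $w$ of the longer one is the *winner*, and the other letter $\ell$ is the *loser*. The row in which $w$ is last keeps its order. In the other row, $\ell$ moves to just after $w$. Every letter wins infinitely often, so the $m_k$ are well defined.

If $w$ is last in the top row and $h=h_w(n)$, the only intervals that change are $I_w$, $I'_\ell$ and $I'_w$. They become, respectively,
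$$I_w\setminus I'_\ell,\qquad T^hI'_\ell,\qquad I'_w\setminus T^hI'_\ell. \tag{1}$$
If $w$ is last in the bottom row, interchange $I$ with $I'$ and replace $T^h$ by $T^{-h}$.

The matrix $Q(m,m)$ is the identity, and $Q(m,n+1)$ is obtained from $Q(m,n)$ by adding row $w$ to row $\ell$. We have
$$\lambda(m)=\lambda(n)Q(m,n),\qquad h(n)=Q(m,n)h(m),\qquad \sum_\alpha\lambda_\alpha(n)h_\alpha(n)=1. \tag{2}$$
In particular $\|Q(0,n)\|=\sum_\alpha h_\alpha(n)$, and step $n$ increases this number by $h_w(n)$.

The intervals $T^iI_\alpha(n)$, $0\le i<h_\alpha(n)$, are the *floors* of the *tower* $\alpha$ of level $n$. The floors of level $n$ partition $[0,1)$, and each lies in a single $I_\beta$. An orbit passing once up the tower $\alpha$ of level $n$ visits $I_\beta(m)$ exactly $Q_{\alpha\beta}(m,n)$ times.

### Local sets

The *itinerary* $(x_i)_{i\in\mathbb Z}$ of a point $x$ is defined by $T^ix\in I_{x_i}$. An *$N$-cylinder* is a nonempty set obtained by prescribing $x_0,\dots,x_{N-1}$. By induction, an $N$-cylinder is a half-open interval that $T^N$ translates, and $T^{-N}\Sigma$ cuts it into $(N+1)$-cylinders. So $\Delta(N)$ is the least length of an $N$-cylinder.

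Call a set $E$ *$N$-local* if, for some $j$, membership of $x$ in $E$ depends only on $x_j,\dots,x_{j+N-1}$. Then $T^jE$ is a union of $N$-cylinders. Since $T$ preserves Lebesgue measure,
$$\text{every nonempty $N$-local set has measure at least }\Delta(N). \tag{3}$$

### Return times

*The first return time to an interval $J=[a,b)$ takes at most $d+2$ values.*

This is textbook material [CFS, Chapter 5], and here is the proof. For each $z\in\Sigma\cup\{a,b\}$ with $z\ne1$, mark the first of the points $z,T^{-1}z,T^{-2}z,\dots$ that lies in $(a,b)$. The marks cut $J$ into at most $d+2$ half-open intervals. Let $K$ be one of them, and let $t\ge1$ be least such that $T^tK$ meets $J$. An interior point $x$ of $K$ is unmarked, so $T^ix\notin\Sigma$ for $0\le i<t$, and $T^tx\notin\{a,b\}$. Hence $T^t$ translates $K$ into $J$, and the return time equals $t$ throughout $K$.

## 3. The proof

**Lemma 3.** *All entries of $Q(m_k,m_{k+r})$ are positive. Consequently, for every letter $\alpha$,*
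$$h_\alpha(m_{k+r})\ge q_k,\qquad \lambda_\alpha(m_k)\ge L_{m_{k+r}}\ge 1/q_{k+r}. \tag{4}$$

*Proof.* Fix $\beta$, and for $n\ge m_k$ let $S_n=\{\alpha: Q_{\alpha\beta}(m_k,n)>0\}$. This set contains $\beta$, never shrinks, and acquires every letter that loses to one of its members. It suffices to show that, for $j\ge k$, it cannot equal a fixed proper subset $S$ of $\mathcal A$ throughout $m_j\le n\le m_{j+3}$.

Suppose it does. Every letter wins one of the steps $m_j,\dots,m_{j+1}$, and also one of the steps $m_{j+1},\dots,m_{j+2}$. So for some $n$ with $m_j<n\le m_{j+2}$, step $n-1$ is won by a letter $\alpha\notin S$ and step $n$ by a letter of $S$. After winning, $\alpha$ is still last in its row, so it is the loser of step $n$. Thus $\alpha\in S_{n+1}$, a contradiction.

The inequalities (4) now follow from (2). ∎

**Proof of (I).** Let $m=m_{k+r}$ and $n=m_{k+2r}$. By (4), the leftmost top interval $I_\sigma(m)$ contains $I(n)$, and its tower has height at least $q_k$.

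Iterate a floor of level $n$. It climbs its own tower, lands in $I(n)\subset I_\sigma(m)$, and then climbs the tower over $I_\sigma(m)$. At each of these times it lies in a single $I_\beta$. So the floor is contained in one $q_k$-cylinder.

Every $q_k$-cylinder is therefore a union of floors of level $n$. By (4), these have length at least $1/q_{k+3r}$. ∎

**Lemma 4.** *Every interval $I_\alpha(n)$ is $2\|Q(0,n)\|$-local.*

*Proof.* We claim that membership in each top or bottom interval of level $n$ depends only on the $x_i$ with $|i|<\|Q(0,n)\|$. At level $0$ it depends only on $x_0$ or $x_{-1}$, and $\|Q(0,0)\|=d\ge2$. By (1), step $n$ increases the required bound on $|i|$ by at most $h_w(n)$. This is exactly the increase of $\|Q(0,n)\|$. ∎

**Lemma 5.** *If an interval $J=[a,b)$, $a<b$, is $N$-local, then any $\Phi^{d+2}(N)$ consecutive points of an orbit include a point of $J$.*

*Proof.* Let $\rho_1<\dots<\rho_s$ be the values of the first return time to $J$, so that $s\le d+2$. Put $\rho_0=0$. For $0\le i<s$, consider
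$$E=\{x\in J:\ T^tx\notin J\text{ for }1\le t\le\rho_i\}.$$
This set is nonempty and $(N+\rho_i)$-local. Its points do not return to $J$ before time $\rho_{i+1}$, so the sets $E,TE,\dots,T^{\rho_{i+1}-1}E$ are disjoint. By (3),
$$\rho_{i+1}\,\Delta(N+\rho_i)\le1,\qquad\text{and hence}\qquad N+\rho_{i+1}\le\Phi(N+\rho_i).$$
Iterating gives $\rho_s\le\Phi^{d+2}(N)$. Every orbit visits $J$ infinitely often in both time directions, and consecutive visits are at most $\rho_s$ apart. ∎

**Proof of (II).** Let $\beta$ be a letter that wins none of the steps $m_k,\dots,m_{k+1}-1$, and let $J=I_\beta(m_k)$. During these steps row $\beta$ is never added to another row. So column $\beta$ of $Q(m_k,m_{k+1})$ is that of the identity matrix.

Choose one orbit segment passing up each of the $d$ towers of level $m_{k+1}$. These segments have $q_{k+1}$ points in all, and exactly one of the points lies in $J$. Deleting it leaves at most $d+1$ segments that avoid $J$. By Lemmas 4 and 5, each has fewer than $\Phi^{d+2}(2q_k)$ points. ∎

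**Proof of Theorem 1.** The integers $q_k$ increase strictly. We show that (A) and (D) are both equivalent to
$$q_{k+1}=q_k^{1+o(1)}. \tag{G}$$
Note that (G) implies $q_{k+j}=q_k^{1+o(1)}$ for each fixed integer $j$.

*(A)⇔(G).* By (2), $q_{k+1}=\sum_{\alpha,\beta}Q_{\alpha\beta}(m_k,m_{k+1})\,h_\beta(m_k)$. For $k\ge r$ we have $q_{k-r}\le h_\beta(m_k)\le q_k$ by (4). Hence
$$\frac{q_{k+1}}{q_k}\le\|Q(m_k,m_{k+1})\|\le\frac{q_{k+1}}{q_{k-r}}, \tag{5}$$
which gives both implications.

*(G)⇒(D).* For large $N$, choose $k$ with $q_{k-1}<N\le q_k$. By (I),
$$1/\Delta(N)\le 1/\Delta(q_k)\le q_{k+3r}=q_{k-1}^{1+o(1)}\le N^{1+o(1)}.$$

*(D)⇒(G).* Condition (D) gives $\Phi(N)=N^{1+o(1)}$, and therefore $\Phi^{d+2}(N)=N^{1+o(1)}$. Now apply (II). ∎

**Remark.** The same three steps apply with (G) replaced by $q_{k+1}=O(q_k)$. They show that $\|Q(m_k,m_{k+1})\|$ is bounded if and only if $\inf_N N\Delta(N)>0$. This is the bounded-type theorem of [HMU] and [KM2].

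## Appendix. The other relations in Kim's paper

The proof of the main theorem is complete. Kim also considers three further conditions, which we treat here.

Let $\tau_\eta(x)=\min\{n\ge1:|T^nx-x|<\eta\}$. A *Zorich block* is a maximal run of steps with the same winner. A block of $s$ steps has a matrix of norm $d+s$.

* **(Z)** For every $\varepsilon>0$ there is $C_\varepsilon$ such that a Zorich block starting at level $n$ has at most $C_\varepsilon\|Q(0,n)\|^\varepsilon$ steps.
* **(U)** $\log\tau_\eta(x)/\log(1/\eta)\to1$ as $\eta\to0$, uniformly in $x$.
* **(R)** The same limit holds for almost every $x$.

Clearly (U) implies (R).

**Theorem 6 (Kim).** *For all $d$, (D)⇒(U)⇒(Z). For $d=3$, conditions (U), (Z) and (R) are equivalent and do not imply (D). For $d=4$, (Z) does not imply (U), and (R) does not imply (Z).*

The lower bound in (D)⇒(U), the proof of (U)⇒(Z), and the reduction to a rotation follow Kim's ideas. The upper bound in (D)⇒(U), which Kim takes from [KM1], is proved directly. The paths in the examples are adapted from [K] and [KM2]. We choose their exponents inductively, which avoids Kim's Fibonacci estimates.

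The uniform lower bound $\tau_\eta(x)\ge\eta^{-1+o(1)}$ is equivalent to the following statement: for every $\varepsilon>0$ there is $c_\varepsilon>0$ with
$$|T^nx-x|\ge c_\varepsilon n^{-1-\varepsilon}\quad\text{for all $x$ and all }n\ge1. \tag{6}$$
For one direction take $n=\tau_\eta(x)$. For the other take $\eta=2|T^nx-x|$, which is positive by minimality.

### (D) implies (U)

Let $C$ be the $n$-cylinder of $x$. The map $T^n$ translates it by $t=T^nx-x\neq0$. The set $C\setminus T^{-n}C$ is nonempty and $2n$-local, and has measure at most $|t|$. So $|t|\ge\Delta(2n)$, and (D) gives (6).

For the upper bound, choose $k$ with $q_{k-1}<1/\eta\le q_k$. By (2) and (4), the floor of level $m_{k+r}$ containing $x$ has length at most $\eta$. By Lemma 3, every passage up a tower of level $m_{k+2r}$ visits this floor. So $\tau_\eta(x)\le2q_{k+2r}$, which is $\eta^{-1-o(1)}$ by (G).

### (U) implies (Z)

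Consider a Zorich block of $s$ steps starting at level $n$. Let $w$ be its winner and $h=h_w(n)$. In the row where $w$ is not last, let $t$ be the total length of the intervals after $w$. Then $T^h$ translates $I_w(n)$ by $\pm t$.

The letters after $w$ lose in cyclic order, and each loss subtracts the loser's length from $\lambda_w$. So $\lfloor s/d\rfloor\, t\le\lambda_w(n)\le1/h$. By (6),
$$\lfloor s/d\rfloor\le h^\varepsilon/c_\varepsilon\le\|Q(0,n)\|^\varepsilon/c_\varepsilon .$$

### Three intervals

Call the first top letter $\mathsf A$, the first bottom letter $\mathsf C$, and the third letter $\mathsf B$. At any level, let $u>0$ and $-v<0$ be the translations on the intervals $\mathsf A$ and $\mathsf C$. The possibilities are as follows.

| Rows (top/bottom) | Translation on $\mathsf B$ | Possible steps |
|---|---|---|
| $\pi_0=\mathsf{ABC}/\mathsf{CBA}$ | $u-v$ | $\mathsf A$ beats $\mathsf C$, to $\pi_1$; $\mathsf C$ beats $\mathsf A$, to $\pi_2$ |
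| $\pi_1=\mathsf{ACB}/\mathsf{CBA}$ | $-v$ | $\mathsf A$ beats $\mathsf B$, to $\pi_0$; $\mathsf B$ beats $\mathsf A$, to $\pi_1$ |
| $\pi_2=\mathsf{ABC}/\mathsf{CAB}$ | $u$ | $\mathsf C$ beats $\mathsf B$, to $\pi_0$; $\mathsf B$ beats $\mathsf C$, to $\pi_2$ |

At level $0$ we have $1\le u+v<2$. The map $T$ is induced on $[0,1)$ by the rotation $x\mapsto x+u$ of $\mathbb R/(u+v)\mathbb Z$, with return times at most $2$. Let $y_j$ be the convergent denominators of the irrational number $\theta=u/(u+v)$. Recall that $\theta$ has Roth type if and only if $y_{j+1}=y_j^{1+o(1)}$. The three implications below prove that (U), (Z) and (R) are equivalent.

*Roth type implies (U).* The bound (6) for the rotation gives (6) for $T$. Any $y_j$ consecutive points of a rotation orbit meet every arc of length $6/y_j$. So for small $\eta$, the time $\tau_\eta(x)$ is at most the first $y_j\ge6/\eta$, which is $\eta^{-1-o(1)}$.

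*(R) implies Roth type.* For $x\in(0,1)$ and large $j$ we have $\tau_{2/y_{j+1}}(x)\le y_j$. Apply this at a point where the limit in (R) holds.

*(Z) implies Roth type.* A step adds the winner's translation to the loser's. By the table, a loss of $\mathsf A$ replaces $u$ by $u-v$, a loss of $\mathsf C$ replaces $v$ by $v-u$, and a loss of $\mathsf B$ changes neither. This is Euclid's algorithm. So, ignoring $\mathsf B$, the losers form alternating runs whose lengths $a_j$ are the partial quotients of $\theta$, apart from initial terms.

Cut the path at the start of each run. Since $\mathsf B$ never loses twice in a row, piece $j$ has at most $2a_j$ steps. Its winners form a subword of $\mathsf B\cdots\mathsf B\,\mathsf C\,\mathsf A\cdots\mathsf A$ or of $\mathsf B\cdots\mathsf B\,\mathsf A\,\mathsf C\cdots\mathsf C$, so it meets at most three Zorich blocks. At the end of piece $j$ we therefore have
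$$\|Q(0,n)\|=O\Big(\prod_{i\le j}(3+2a_i)^3\Big)\le y_j^{O(1)},$$
because $y_j$ grows at least exponentially and dominates $\prod_{i\le j}a_i$. Applying (Z) to the blocks that meet piece $j$ gives $a_j\le y_j^{o(1)}$. Since $y_j\le(a_j+1)y_{j-1}$, the number $\theta$ has Roth type.

### Examples

Every Rauzy path on which each letter wins infinitely often is the path of a map with the Keane property [Y]. We specify paths by their winners. If, from level $n$ on, a letter $\beta$ loses $s$ times before it next wins, then
$$\lambda_\beta(n)\le1/s, \tag{7}$$
since each of these steps removes an interval of length $\lambda_\beta(n)$.

**(U) without (D), for $d=3$.** Start at $\pi_0$ and follow $\prod_k\mathsf{ABA}(\mathsf A^2\mathsf C^2)^{s_k}$. The Zorich blocks have at most three steps, so (Z) and hence (U) hold. At the level $n$ where $(\mathsf A^2\mathsf C^2)^{s_k}$ begins, Lemma 4, (3) and (7) give
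$$\Delta(2\|Q(0,n)\|)\le\lambda_{\mathsf B}(n)\le1/s_k.$$
Choosing $s_k=\|Q(0,n)\|^2$ violates (D).

For $d=4$, start at $\pi=\mathsf{ABDC}/\mathsf{DACB}$ and follow
$$\prod_k \mathsf C^{t_k}\,\mathsf B\,\gamma^{s_k}\,\mathsf B,\qquad\gamma=\mathsf D^2\mathsf A^3\mathsf D .$$
First $\mathsf C$ beats $\mathsf B$ repeatedly, staying at $\pi$. Then $\mathsf B$ beats $\mathsf C$, leading to $\mathsf{ABCD}/\mathsf{DACB}$. There $\gamma$ is a loop with losers $\mathsf{B,C,D,C,B,A}$. Finally $\mathsf B$ beats $\mathsf D$, returning to $\pi$.

**(Z) without (U).** Take $t_k=1$, so that the Zorich blocks have at most three steps. At the level $n$ just after $\mathsf C^{t_k}$, the map $T^{h_{\mathsf C}(n)}$ translates $I_{\mathsf C}(n)$ by $-\lambda_{\mathsf B}(n)$. By (7),
$$\lambda_{\mathsf B}(n)=\lambda_{\mathsf B}(n+1)+\lambda_{\mathsf C}(n+1)\le2/s_k.$$
Since $h_{\mathsf C}(n)\to\infty$, choosing $s_k=h_{\mathsf C}(n)^2$ violates (6).

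**(R) without (Z).** Take $t_k=\|Q(0,n)\|$, where $n$ is the level at which $\mathsf C^{t_k}$ begins. Then (Z) fails.

With $H=h_{\mathsf A}+h_{\mathsf D}$, the loop $\gamma$ acts on heights by
$$(h_{\mathsf A},h_{\mathsf B},h_{\mathsf C},h_{\mathsf D})\mapsto(h_{\mathsf A}+H,\ h_{\mathsf B}+H,\ h_{\mathsf C}+H,\ H).$$
So it multiplies $H$ by a factor between $2$ and $3$. Number all copies of $\gamma$ in the path consecutively. Call the end of the $j$-th copy *stage $j$*, and let $H_j$ be the value of $H$ there. All heights at stage $j$ are at least $H_j/3$. Call a tower at that stage *tall* if its height exceeds $2H_j$. Only the towers $\mathsf B$ and $\mathsf C$ can be tall.

During $\gamma^{s_k}$, the differences $h_{\mathsf B}-h_{\mathsf A}$ and $h_{\mathsf C}-h_{\mathsf A}$ stay constant. So tall towers occur only in its first $i_k$ stages, where neither $i_k$ nor their heights depend on $s_k$. Their widths are at most $1/s_k$ by (7). Choose $s_k>i_k$ so large that their total measure is at most $2^{-k}$.

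No tower is tall at the end of $\gamma^{s_k}$, so the connecting steps $\mathsf B\,\mathsf C^{t_{k+1}}\mathsf B$ multiply $H$ by at most $3$. Hence $2H_j\le H_{j+1}\le9H_j$ for all $j$.

Put $\eta_j=1/(j^2H_j)$. The towers that are not tall at stage $j$ have at most $8H_j$ floors. The points of these floors within $\eta_j$ of an endpoint have measure at most $16/j^2$. By the Borel–Cantelli lemma, for almost every $x$ and all large $j$, the $\eta_j$-neighbourhood of $x$ lies in one floor of stage $j$. Therefore $\tau_{\eta_j}(x)\ge H_j/3$.

For the upper bound, cut $[0,1)$ into $1/\eta_j$ intervals of length $\eta_j$. By Kac's inequality, the return time to each has integral at most $1$ over that interval. So $\int\tau_{\eta_j}\le1/\eta_j$. Markov's inequality and Borel–Cantelli give $\tau_{\eta_j}(x)\le j^2/\eta_j$ for almost every $x$ and all large $j$.

Thus the limit in (R) holds along the sequence $\eta_j$. Since $\log\eta_{j+1}/\log\eta_j\to1$ and $\tau_\eta$ is monotone in $\eta$, (R) follows. This completes the proof of Theorem 6. ∎
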